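# Spectral gap bounds for hybrid Gibbs chains by a single conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid Gibbs sampler replaces exact conditional draws by Markov steps. Qin, Ju and Wang bounded the Dirichlet form and absolute spectral gap of the hybrid random-scan sampler, from both sides, in terms of those of the exact sampler. We prove their theorem in one paragraph, with the same hypotheses and constants. Conditionally on the selected index and the coordinates that stay fixed, the conclusion of the theorem is its hypothesis, so it suffices to take an expectation. The same conditioning gives a short proof of their bound for hybrid data augmentation and removes its parity and positivity assumptions.

**Keywords:** data augmentation, Dirichlet form, MCMC, Metropolis-within-Gibbs, spectral gap.

## 1. Introduction

A Gibbs sampler explores a joint distribution by redrawing one component at a time from its conditional law. When that law is hard to sample, the draw is usually replaced by one step of a Markov chain that preserves it, such as a Metropolis–Hastings chain. The resulting algorithm is called a hybrid Gibbs sampler. Roberts and Rosenthal [13] gave conditions under which it inherits geometric convergence from the exact sampler.

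Qin, Ju and Wang [12] made this quantitative for the random scan. Their main result is Theorem 2 of [12], with its spectral gap form in Corollary 4. It says that uniform bounds on the Dirichlet forms of the inner chains carry over, with no loss, to a comparison of the two samplers. This article gives a simpler proof.

We first recall the existing arguments.

- The proof in [12] evaluates the two Dirichlet forms separately. The hybrid form is written as a mixture of conditional Dirichlet forms. A second calculation, which expands conditional variances and reassembles them into an inner product, identifies the exact form. The two formulas are then matched.
- Qin [11] views the random scan as a data augmentation algorithm. He deduces the lower bound from a theorem of Andrieu, Lee and Vihola [2], which he recovers in turn from a general operator factorization.
- Kwon, Jones and Qin [6] obtain the gap bounds, for equal selection probabilities, from an operator norm condition on the coordinate updates. Separate lemmas give the projection identities for these updates and derive that condition from the conditional hypothesis.

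The proof below evaluates neither form. It treats both as mean squared jumps from a common starting point and compares the jumps conditionally. It needs no auxiliary lemma, projection, factorization or reduction to another sampler.

The ingredients have clear precedents. Averaging an inequality over conditional laws underlies [2], [12] and Markov chain decomposition [8]. It also appears in work on asymptotic variance [9] and conductance [3]. Treating the choice of update as an auxiliary variable is the viewpoint of Andersen and Diaconis [1], used in [11]. The closest arguments are those of Power, Rudolf, Sprungk and Wang [10] for slice samplers and of Gao, Roberts and Wang [4] for two-component samplers. Both derive a decomposition formula for the hybrid form and specialize it to the exact sampler.

Our expectation performs the same averaging as those formulas, and we claim no new principle. The proof in [12] is already short, so the gain for the main theorem is modest: its second calculation disappears, and its first is replaced by the tower property. The gain is larger for the data augmentation theorem of [12], where the method of proof changes and the statement improves.

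Section 2 describes the samplers and the results, and Section 3 fixes notation. The main theorem is proved in Section 4. Section 5 treats data augmentation, Section 6 gives an example, and Section 7 discusses a limitation.

## 2. Overview

### 2.1. Gibbs and hybrid Gibbs samplers

Let $\Pi$ be a Borel probability measure on a product $\mathsf X=\mathsf X_1\times\cdots\times\mathsf X_n$ of Polish spaces. Write $x_{-i}$ for $x$ with its $i$th coordinate removed. For $X\sim\Pi$, let $M_i$ and $M_{-i}$ be the laws of $X_i$ and $X_{-i}$, and let $\Pi_{i,y}$ be the conditional law of $X_i$ given $X_{-i}=y$.

Let $Q_{i,y}$ be a Markov kernel on $\mathsf X_i$ that is reversible with respect to $\Pi_{i,y}$. Assume that $x\mapsto Q_{i,x_{-i}}(x_i,A)$ is measurable for each Borel set $A$. Given a probability vector $(p_1,\dots,p_n)$, the exact and hybrid random-scan kernels are

$$
\begin{aligned}
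T(x,\mathrm dx')&=\sum_{i=1}^n p_i\,\Pi_{i,x_{-i}}(\mathrm dx_i')\,\delta_{x_{-i}}(\mathrm dx_{-i}'),\\
\hat T(x,\mathrm dx')&=\sum_{i=1}^n p_i\,Q_{i,x_{-i}}(x_i,\mathrm dx_i')\,\delta_{x_{-i}}(\mathrm dx_{-i}').
\end{aligned}
$$

For $n=2$, the exact and hybrid data augmentation kernels on $\mathsf X_1$ are

$$
S(y,\mathrm dy')=\int \Pi_{2,y}(\mathrm dz)\,\Pi_{1,z}(\mathrm dy'),\qquad
\hat S(y,\mathrm dy')=\int \Pi_{2,y}(\mathrm dz)\,Q_{1,z}(y,\mathrm dy').
$$

Integrating the conditional detailed balance equations shows that $T$ and $\hat T$ are reversible with respect to $\Pi$, and that $S$ and $\hat S$ are reversible with respect to $M_1$. To avoid trivialities, we assume that these targets are not point masses.

### 2.2. Summary of results

Theorem 1 and Corollary 2 below are Theorem 2 and Corollary 4 of [12]. In particular, if almost every inner chain has $L^2$ convergence rate at most $C\le1$, then

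$$
(1-C)(1-\|T\|_\Pi)\le 1-\|\hat T\|_\Pi\le(1+C)(1-\|T\|_\Pi).
$$

Theorem 4 below contains Theorem 8 of [12], which lets the inner rates of a data augmentation chain approach one. There, an exponent $t$ must be a positive integer, and must be even unless the inner kernels are positive semi-definite. Here, any real $t\ge1$ is allowed.

## 3. Preliminaries

For a probability measure $\omega$, let $\langle\cdot,\cdot\rangle_\omega$ and $\|\cdot\|_\omega$ be the inner product and norm of the real space $L^2(\omega)$. Let $L_0^2(\omega)$ be the subspace of functions with mean zero.

Suppose that a Markov kernel $K$ preserves $\omega$. Draw $U\sim\omega$ and then $U'\sim K(U,\cdot)$. The Dirichlet form of $K$ is half the mean squared jump:

$$
\mathcal E_K(f)=\tfrac12\,\mathbb E\big[(f(U')-f(U))^2\big]=\|f\|_\omega^2-\langle f,Kf\rangle_\omega. \tag{1}
$$

The second equality follows by expanding the square. If $U'$ is independent of $U$ and $f$ has mean zero, then (1) equals $\|f\|_\omega^2$.

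Let $\|K\|_\omega$ be the operator norm of $K$ on $L_0^2(\omega)$, taken to be zero if that space is trivial. The absolute spectral gap is $1-\|K\|_\omega$. A reversible kernel is self-adjoint, so

$$
\|K\|_\omega=\sup\big\{|\langle f,Kf\rangle_\omega| : f\in L_0^2(\omega),\ \|f\|_\omega=1\big\}. \tag{2}
$$

Such a kernel is positive semi-definite if $\langle f,Kf\rangle_\omega\ge0$ for all $f\in L_0^2(\omega)$. Formula (2) is the only fact from operator theory that we use, and it is needed only to pass from quadratic forms to spectral gaps.

## 4. Random-scan Gibbs chain

**Theorem 1** (Qin, Ju and Wang). *Let $c_1,c_2\in[0,2]$. Suppose that for each $i$, for $M_{-i}$-almost every $y$, and for all $g\in L_0^2(\Pi_{i,y})$,*

$$
c_1\|g\|_{\Pi_{i,y}}^2\le\mathcal E_{Q_{i,y}}(g)\le c_2\|g\|_{\Pi_{i,y}}^2. \tag{3}
$$

*Then, for every $f\in L_0^2(\Pi)$,*

$$
c_1\,\mathcal E_T(f)\le\mathcal E_{\hat T}(f)\le c_2\,\mathcal E_T(f).
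$$

**Proof.** Draw $X\sim\Pi$ and an independent index $J$ with law $(p_i)$. Update coordinate $J$ of $X$ exactly to get $X'$, and by the inner kernel to get $\hat X$. Put $Z=(J,X_{-J})$. Given $Z=(i,y)$, the function $f$ depends on the $i$th coordinate alone, and it is square integrable for almost every value of $Z$ because $\mathbb E f(X)^2<\infty$. Subtract its conditional mean, which changes no jump, and call the result $g$. Conditionally, $X_i$ and $X_i'$ are independent draws from $\Pi_{i,y}$, and $\hat X_i$ is one $Q_{i,y}$-step from $X_i$. By (1), the inequality (3) for this $g$, multiplied by two, therefore reads

$$
c_1\,\mathbb E\big[(f(X')-f(X))^2\,\big|\,Z\big]
\le \mathbb E\big[(f(\hat X)-f(X))^2\,\big|\,Z\big]
\le c_2\,\mathbb E\big[(f(X')-f(X))^2\,\big|\,Z\big].
$$

Take expectations and apply (1) to $T$ and $\hat T$. $\square$

The spectral gap bounds follow. The positivity of $T$, which [12] quotes from the literature, comes out of the same conditioning.

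**Corollary 2** (Qin, Ju and Wang). *Let $C\in[0,1]$, and suppose that $\|Q_{i,y}\|_{\Pi_{i,y}}\le C$ for each $i$ and $M_{-i}$-almost every $y$. Then*

$$
(1-C)(1-\|T\|_\Pi)\le 1-\|\hat T\|_\Pi\le(1+C)(1-\|T\|_\Pi).
$$

*If $Q_{i,y}$ is also positive semi-definite for each $i$ and almost every $y$, then the factor $1+C$ can be replaced by $1$.*

**Proof.** By (1), condition (3) holds with $c_1=1-C$ and $c_2=1+C$, and with $c_2=1$ in the positive case. For a unit vector $f\in L_0^2(\Pi)$, put $a=\mathcal E_T(f)$ and $b=\mathcal E_{\hat T}(f)$. In the proof above, $\|g\|_{\Pi_{i,y}}^2$ is the conditional variance of $f(X)$, so

$$
a=\mathbb E\operatorname{var}(f(X)\mid Z)\le 1.
$$

Theorem 1 gives $c_1a\le b\le c_2a$, and hence $2-b\ge(2-c_2)a\ge c_1a$. Thus

$$
c_1a\le\min\{b,\,2-b\}\le c_2a.
$$

Take infima over $f$. By (1) and (2), the infimum of $a$ is $1-\|T\|_\Pi$, and that of $\min\{b,2-b\}$ is $1-\|\hat T\|_\Pi$. $\square$

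**Remark 3.** The proof of Theorem 1 needs only that $Q_{i,y}$ preserves $\Pi_{i,y}$. Reversibility enters in Corollary 2, through (2).

## 5. Data augmentation chain

The next bound is of a type introduced by Łatuszyński and Rudolf [7] for slice samplers. Its proof in [12] lifts the chain to the joint space, introduces a further sampler that makes $t$ inner steps, and applies the spectral theorem to the lifted operator. These steps can be replaced by Jensen's inequality for a probability measure on $[0,1]$.

**Theorem 4.** *Let $n=2$. Let $\gamma:\mathsf X_2\to[0,1]$ be measurable, with $\|Q_{1,z}\|_{\Pi_{1,z}}\le\gamma(z)$ for $M_2$-almost every $z$. Let $t\ge1$ be real, and suppose that*

$$
\int\gamma(z)^t\,\Pi_{2,y}(\mathrm dz)\le\alpha_t\qquad\text{for $M_1$-almost every } y.
$$

*Then every unit vector $f\in L_0^2(M_1)$ satisfies*

$$
|\langle f,\hat Sf\rangle_{M_1}|^t\le\langle f,Sf\rangle_{M_1}+\alpha_t. \tag{4}
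$$

*If almost every $Q_{1,z}$ is positive semi-definite, then also $\langle f,\hat Sf\rangle_{M_1}\ge0$.*

**Proof.** Let $(Y,Z)\sim\Pi$. Let $m$ and $v$ be the conditional mean and variance of $f(Y)$ given $Z$, and put $g=f-m$. Conditioning on $Z$ gives

$$
\langle f,Sf\rangle_{M_1}=\mathbb E\,m^2,\qquad
\langle f,\hat Sf\rangle_{M_1}=\mathbb E\big[m^2+\langle g,Q_{1,Z}\,g\rangle_{\Pi_{1,Z}}\big].
$$

The cross terms vanish because $g$ has mean zero under $\Pi_{1,Z}$, which $Q_{1,Z}$ preserves. (The first identity is classical; see Liu, Wong and Kong [5].) The second identity proves the last assertion of the theorem. It also gives

$$
|\langle f,\hat Sf\rangle_{M_1}|\le\mathbb E[m^2+\gamma(Z)v].
$$

Since $\mathbb E[m^2+v]=1$, the right side is the mean of the probability measure $\mathbb E[m^2\delta_1+v\,\delta_{\gamma(Z)}]$ on $[0,1]$. Jensen's inequality and $v\le\mathbb E[f(Y)^2\mid Z]$ now yield

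$$
|\langle f,\hat Sf\rangle_{M_1}|^t
\le\mathbb E[m^2+\gamma(Z)^tv]
\le\langle f,Sf\rangle_{M_1}+\mathbb E[\gamma(Z)^tf(Y)^2].
$$

Conditioning on $Y$ bounds the last term by $\alpha_t$. $\square$

If $t$ is an even integer, or if the inner kernels are positive semi-definite, the absolute value in (4) can be dropped. Rescaling $f$ then gives Theorem 8 of [12].

**Corollary 5.** *Under the assumptions of Theorem 4,*

$$
t\,(1-\|\hat S\|_{M_1})\ge1-\|\hat S\|_{M_1}^t\ge1-\|S\|_{M_1}-\alpha_t.
$$

**Proof.** The first inequality is Bernoulli's. For the second, take suprema in (4) and use (2). $\square$

## 6. Example: blocked updates

The proof of Theorem 1 does not depend on $J$ being a single index. Let $T_\ell$ be the sampler that redraws a uniformly chosen block of $\ell$ coordinates, and let $1\le k<\ell<n$.

Choose a uniform block $\Lambda$ of size $\ell$, and then a uniform sub-block $\Gamma\subset\Lambda$ of size $k$. Redrawing $X_\Lambda$ is a step of $T_\ell$, and redrawing $X_\Gamma$ is a step of $T_k$. Given $Z=(\Lambda,X_{-\Lambda})$, the first move is an independent draw from the conditional law of $X_\Lambda$. The second is a random-scan Gibbs step for that law, so its Dirichlet form is at most the variance, as in the proof of Corollary 2.

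If these conditional samplers almost surely have spectral gap at least $c$, the proof of Theorem 1 with this $Z$ gives

$$
c\,\mathcal E_{T_\ell}(f)\le\mathcal E_{T_k}(f)\le\mathcal E_{T_\ell}(f),\qquad f\in L_0^2(\Pi).
$$

This is the comparison in Section 6.2 of [12].

## 7. Discussion

Theorem 1 gives a useful lower bound only when the inner gaps are bounded away from zero. Remark 1 of [12] notes that no random-scan analogue of Corollary 5 was found that relaxes this requirement. The argument above shows why the direct analogue does not.

Let $\gamma_i(y)\in[0,1]$ be a measurable upper bound on $\|Q_{i,y}\|_{\Pi_{i,y}}$. The proof of Theorem 4, applied with $Y=X$ and $Z=(J,X_{-J})$, gives

$$
1-\|\hat T\|_\Pi^t\ge1-\|T\|_\Pi-\operatorname*{ess\,sup}_x\sum_{i=1}^np_i\,\gamma_i(x_{-i})^t .
$$

Suppose that some $\gamma_i$ has essential supremum one and that $X_i$ is not almost surely constant. Then the subtracted supremum is at least $p_i$. On the other hand, a centered unit function of $x_i$ alone has $\mathcal E_T(f)\le p_i$, so $1-\|T\|_\Pi\le p_i$. The bound is therefore vacuous in this case. The weak Poincaré comparisons of [4, 10, 11] are better suited to inner gaps that degenerate.
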